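# Finite-order Reconstruction of Time-arrow from Correlation Matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Multi-time correlations of state observables yield a hierarchy of lower bounds on the entropy production rate, known to reach the true rate in the limit of infinitely many readouts. Here we show that finitely many readouts suffice. Arranging the same correlations into matrices gives a closed-form hierarchy that is at least as tight at every order and requires no knowledge of the number of states or of the readout errors. It reaches the full entropy production rate at finite order whenever dense observation of a fixed window does. If the readout distributions of the states are linearly independent, four readouts at vanishing lag are enough, however strongly these distributions overlap. We prove that four cannot be lowered to three. We also show that the original hierarchy never terminates when every readout error is possible, and we determine its exact convergence exponent on generic fully connected networks.

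*Introduction.*— The entropy production rate (EPR) $\dot\sigma$ measures how strongly a steady state breaks time-reversal symmetry [1]. Experiments rarely resolve the microscopic transitions that define it. Thermodynamic inference therefore seeks lower bounds that hold whatever the hidden dynamics may be [2,3].

Correlation functions are a natural input for such bounds. Building on random coarse-graining [4], Cheng, Bao and Hou [5] obtained increasing bounds $\dot\sigma^{\mathrm{est}\text{-}n}_{\rm opt}$ from correlations of $n+1$ readouts. They proved convergence to $\dot\sigma$ as $n\to\infty$ when different states have different readout distributions, but gave no rate. Later bounds use two-time correlations of observable products [6] or the geometry of the observable values [7]. For jump processes, these become tight only near equilibrium or in special geometries. Readout errors can be reduced by redundancy [8], or removed exactly if the error matrix is known and invertible [9]. This leaves open whether correlations of a fixed order can certify the entire EPR of a general network with unknown readout errors.

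Here we show that they can. From the correlations used in Ref. [5], we construct bounds satisfying

$$
\dot\sigma^{\mathrm{est}\text{-}n}_{\rm opt}\le\dot\sigma^{\mathrm{mat}\text{-}n}_{\rm opt}\le\dot\sigma^{\mathrm{mat}\text{-}(n+1)}_{\rm opt}\le\dot\sigma,
\qquad
\dot\sigma^{\mathrm{mat}\text{-}n}_{\rm opt}=\dot\sigma\ \ \text{for }n+1\ge4d .
\tag{1}
$$

The equality holds under the assumption of Ref. [5], and under a weaker condition that we identify. The integer $d$ is finite, and $d=1$ for linearly independent readout distributions. We then show that no bound based on three readouts can do the same, and we find how fast the original hierarchy converges.

The matrix function we use is the relative operator entropy [10], which is related to the maximal quantum divergence [11]. Bach used such functions to bound classical divergences by moment matrices [12] and represented them as mixtures of least-squares problems [13]. That tool is not ours, although we prove the version we need. The new results are the thermodynamic hierarchy, its termination, the minimality of four readouts, and the convergence exponent.

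*Setup.*— Consider a stationary, irreducible Markov jump process on $N$ states, with stationary distribution $\pi$. The rate of $i\to j$ is $K_{ji}$, and every allowed jump has an allowed reverse. Define the fluxes $F_{ij}=\pi_iK_{ji}$ and the edge affinities $A_{ij}=\ln(F_{ij}/F_{ji})$.

Let $\langle\cdot\rangle$ and $\langle\cdot\rangle^\dagger$ denote averages over the path measure $\mathbb P$ on $[0,\Delta t]$ and over its time reverse $\mathbb P^\dagger$. With $k_{\rm B}=1$, the likelihood ratio $L=d\mathbb P/d\mathbb P^\dagger$ obeys [1]

$$
\ln L=\sum_{\text{jumps }i\to j}A_{ij},\qquad
\frac{\langle\ln L\rangle}{\Delta t}=\sum_{i\ne j}F_{ij}A_{ij}=\dot\sigma .
\tag{2}
$$

As in Ref. [5], state $i$ has a *profile* $\mathcal O_i=(\mathcal O_i^1,\dots,\mathcal O_i^M)$, a probability vector over $M$ observation channels. We write $\mathcal O(t)$ for the profile of the state occupied at time $t$. A readout at time $t$ returns channel $J$ with probability $\mathcal O^J(t)$. Given the path, readouts are independent, even when their times coincide.

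For a schedule $0=t_0\le\dots\le t_n=\Delta t$, the correlation $C^{\mathbf J}=\langle\prod_k\mathcal O^{J_k}(t_k)\rangle$ is thus the probability of the outcome $\mathbf J$. Its reverse $C^{\dagger\mathbf J}$ is measured by replacing each $t_k$ with $\Delta t-t_k$. The bound of Ref. [5], which we call the *scalar reconstruction*, is

$$
\dot\sigma^{\rm est}=\frac1{\Delta t}\sum_{\mathbf J}C^{\mathbf J}\ln\frac{C^{\mathbf J}}{C^{\dagger\mathbf J}} .
\tag{3}
$$

Its supremum over schedules of $n+1$ readouts is $\dot\sigma^{\mathrm{est}\text{-}n}_{\rm opt}$. Its dense-sampling limit in a fixed window is $\dot\sigma^{\rm oc}_{\Delta t}$. We call a bound *universal* if it holds for all $N$, all rates and all profiles.

*Matrix Reconstruction: Lower Bounds on EPR.*— Equation (3) treats the correlations only as probabilities. When readouts coincide in time, the correlations also form positive semidefinite matrices, and this structure carries further information.

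Group some coincident readouts into pairs. Let there be $n_2$ pairs at times $u_l$ and $n_1$ unpaired readouts at times $t_k$, with $n_1+2n_2=n+1$. Define

$$
w_{\mathbf J}=\prod_{k=1}^{n_1}\mathcal O^{J_k}(t_k),\qquad
\phi_{\mathbf B}=\prod_{l=1}^{n_2}\mathcal O^{B_l}(u_l),\qquad
\Gamma^{\mathbf J}=\langle w_{\mathbf J}\,\phi\phi^{\mathsf T}\rangle .
\tag{4}
$$

Define $\Gamma^{\dagger\mathbf J}$ in the same way with $\langle\cdot\rangle^\dagger$. Every entry of these matrices is one of the correlations in Eq. (3). The *matrix reconstruction* is

$$
\dot\sigma^{\rm mat}=\frac1{\Delta t}\sum_{\mathbf J}\mathbf 1^{\mathsf T}\,\Gamma^{\mathbf J}\ln\!\big[(\Gamma^{\dagger\mathbf J})^{-1}\Gamma^{\mathbf J}\big]\,\mathbf 1 .
\tag{5}
$$

Here $\mathbf 1$ is the vector of ones, and the inverse and logarithm are taken on the common range of the two matrices. Without pairs, Eq. (5) reduces to Eq. (3). We write $\dot\sigma^{\mathrm{mat}\text{-}n}_{\rm opt}$ for its supremum over schedules and pairings of $n+1$ readouts.

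Let $V$ be the linear span of the $\phi_{\mathbf B}$, and set $L_s=1+s(L-1)$ and $g_s=(L-1)/L_s$. Then (see S1)

$$
\dot\sigma-\dot\sigma^{\rm mat}=\frac1{\Delta t}\sum_{\mathbf J}\int_0^1ds\,(1-s)\min_{g\in V}\big\langle w_{\mathbf J}L_s\,(g-g_s)^2\big\rangle^\dagger .
\tag{6}
$$

The unrecovered EPR is therefore a least-squares residual. It is nonnegative and cannot grow when a readout is added. This gives the inequalities in Eq. (1), our first main result. They also hold for stationary overdamped diffusions with finite EPR.

*Termination of the Hierarchy.*— Let $d\ge1$ be the smallest degree such that every function on the set of distinct profiles is given by a polynomial of degree at most $d$. If there are $N_p$ distinct profiles, spanning a space of dimension $\rho$, then (see S2):

- $d=1$ exactly when they are linearly independent;
- $d\le N_p-\rho+1$ in all cases;
- for generic profiles, $d$ is the least positive integer with $\binom{d+M-1}{d}\ge N_p$.

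Place $d$ pairs at time $0$ and $d$ pairs at time $\Delta t$. Let $P_{xy}$ be the probability of profile $x$ at time $0$ and profile $y$ at time $\Delta t$. Let $\bar F_{xy}$ be the total flux from states with profile $x$ to states with profile $y$. Our second main result is

$$
\dot\sigma^{\rm mat}=\frac1{\Delta t}\sum_{x,y}P_{xy}\ln\frac{P_{xy}}{P_{yx}}=\bar\sigma+O(\Delta t),
\qquad
\bar\sigma=\sum_{x\ne y}\bar F_{xy}\ln\frac{\bar F_{xy}}{\bar F_{yx}} .
\tag{7}
$$

The first equality is exact at every lag. Thus $4d$ ambiguous readouts give the value that an error-free identification of the profile at both times would give. The quantity $\bar\sigma$ is the lumped EPR [14], and it equals $\dot\sigma$ when the states have distinct profiles. This proves the equality in Eq. (1).

The observer needs to know neither the profiles nor $d$, since too few pairs still give a valid bound. There may also be more states than channels. With three channels, four readouts suffice for three states with generic profiles, eight for six states, and twelve for ten.

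Distinct profiles are not necessary. In S3 we prove, for any fixed $\Delta t>0$,

$$
\dot\sigma^{\rm oc}_{\Delta t}=\dot\sigma
\iff
A_{ij}\text{ depends only on }(\mathcal O_i,\mathcal O_j)
\iff
\bar\sigma=\dot\sigma .
\tag{8}
$$

This sharpens the sufficient condition of Ref. [5] to a necessary and sufficient one. Whenever infinitely dense sampling of a window recovers the EPR, so do $4d$ readouts.

*Why Four Readouts Are Needed.*— Three readouts can identify a generic hidden Markov model when the number of states is known and does not exceed the number of channels [15]. A universal bound, however, must also hold for larger models that produce the same data.

Suppose that all jump rates are positive, and let $\bar{\mathcal O}=\langle\mathcal O\rangle$. Take $c>1$ and $b>c/(c+1)$ such that the vectors $\bar{\mathcal O}+\xi(\mathcal O_i-\bar{\mathcal O})$ are nonnegative for $\xi=c$ and $\xi=-b$. Such numbers exist whenever $0<\mathcal O_i^J<3\bar{\mathcal O}^J$ for all $i$ and $J$.

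Our third main result (see S4) concerns any universal bound $\Sigma_3$ that uses only correlations of at most three readouts. Even if it uses them at all times,

$$
\Sigma_3\le W\dot\sigma,\qquad
W=1-\frac{(c-1)(b+1)(bc+b-c)}{b^2c^2}<1 .
\tag{9}
$$

The proof constructs a model that has the same correlations but dissipates less. Four is therefore the smallest number of readouts for which a universal bound is exact on all models with linearly independent profiles.

*How Far the Scalar Hierarchy Stays from EPR.*— Suppose that $\dot\sigma>0$, that the profiles are distinct, and that all $\mathcal O_i^J>0$. Then $\dot\sigma^{\mathrm{est}\text{-}n}_{\rm opt}<\dot\sigma$ for every $n$. To quantify the gap, define

$$
\kappa=\min_{i\ne j}\ \min_Q\ \max\Big\{D_{\rm KL}(Q\|\mathcal O_j),\ \tfrac12D_{\rm KL}(Q\|\mathcal O_i)\Big\},
\tag{10}
$$

where $Q$ ranges over distributions on the channels and $D_{\rm KL}$ is the Kullback–Leibler divergence. Our fourth main result (see S5) is

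$$
\dot\sigma-\dot\sigma^{\mathrm{est}\text{-}n}_{\rm opt}=\exp\!\big[-\tfrac12\kappa n+o(n)\big].
\tag{11}
$$

The upper bound in Eq. (11) holds on every network. Equality holds if some triangle has nonzero cycle affinity and some minimizing pair in Eq. (10) is an edge with nonzero current. This includes every fully connected network with no vanishing edge current.

The constant $\kappa$ lies between $C_{\min}/2$ and $C_{\min}$, where $C_{\min}$ is the smallest Chernoff information between two profiles. The asymmetry in Eq. (10) arises because jumps are rare in a short window, so false jumps must be suppressed more strongly than missed ones.

*An Illustrative Example.*— Take the three-state ring of Ref. [5], with rates $k^+\ne k^-$ and three color channels. Its EPR is $(k^+-k^-)\ln(k^+/k^-)$. For any invertible recoloring matrix, one pair at each end of the window gives

$$
\dot\sigma^{\rm mat}=\frac{p_+-p_-}{\Delta t}\ln\frac{p_+}{p_-},\qquad
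p_\pm=\frac13\Big[1+2e^{-3(k^++k^-)\Delta t/2}\cos\Big(\omega\Delta t\mp\frac{2\pi}3\Big)\Big],
\tag{12}
$$

with $\omega=\sqrt3\,(k^+-k^-)/2$. Since $p_\pm=k^\pm\Delta t+O(\Delta t^2)$, this tends to $\dot\sigma$. The recoloring matrix has dropped out. For comparison, Ref. [5] reports a recovery above 90% with five readouts and a nearly diagonal recoloring matrix. Its optimized four-readout schedules are already close to two coincident pairs.

Now let $\mathcal O_i^J=\lambda\delta_{iJ}+(1-\lambda)/3$, with contrast $0<\lambda<1$. Choosing $c=1/\lambda$ and $b=1/(2\lambda)$ in Eq. (9) gives $W=3\lambda^2-2\lambda^3$. At $\lambda=1/2$, no universal three-readout bound exceeds $\dot\sigma/2$, whereas four readouts give all of $\dot\sigma$. By Eq. (11), the scalar hierarchy asymptotically needs at least $(2/C_{\min})\ln(1/\varepsilon)$ readouts to reach accuracy $\varepsilon$, where $C_{\min}\simeq3\lambda^2/4$ at low contrast.

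*Advantages of the Bounds.*— The four-readout reconstruction dominates the bound of Raux, Maier and Seifert [6] at every lag. Let $X$ and $Y$ be linear combinations of the channels, which include arbitrary constant shifts. Set $\psi=X(0)Y(\Delta t)-Y(0)X(\Delta t)$ and $r^2=\langle\psi\rangle^2/\langle\psi^2\rangle$. Then (see End Matter)

$$
\dot\sigma^{\rm mat}\ge\frac{2r\operatorname{artanh}r}{\Delta t}\ge\frac{2r^2}{\Delta t}.
\tag{13}
$$

The last expression is their bound, and the middle one is the tight uncertainty relation of Ref. [16].

Equation (7) also dominates every universal bound built from the initial slopes of two-time correlations and the set of observable values, including the short-time bound of Ref. [7]. Indeed, the Markov chain on profiles with fluxes $\bar F_{xy}$ reproduces those data and has EPR $\bar\sigma$. For distinct profiles, our bound exceeds the pseudo-EPR [17] whenever $\dot\sigma>0$; Ref. [5] established the corresponding comparison for one-to-one readout. Variational methods that average exponentials of observables [18] can also be exact, but their input is not a correlation of finite order.

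Two restrictions of Ref. [5] can be dropped as well. First, when all readouts are paired, nonnegativity of the profiles is never used. Arbitrary real observables can then be included by appending one minus their sum as an extra channel. Second, the short-lag limit of Eq. (7) extends to time-dependent dynamics without a reversed protocol (see S2).

*Discussion and Outlook.*— We have shown that ambiguous readout does not force the use of infinitely many observations. For linearly independent profiles, fourth-order correlations certify the whole EPR, and third-order correlations in general do not.

These statements concern exact correlations, and the full EPR is reached as $\Delta t\to0$ with an $O(\Delta t)$ error. The two readouts of a pair must probe the same state with independent errors, as when two detectors are used. Nearly dependent profiles make the matrices ill conditioned and raise the statistical cost, which we have not optimized. We also have not determined the minimal order for linearly dependent profiles. When condition (8) fails, methods that constrain the hidden dynamics directly [19] remain complementary to ours.

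## End Matter

*Linear Form of the Reconstruction.*— Equation (5) has the variational form (see S1)

$$
\Delta t\,\dot\sigma^{\rm mat}=\sum_{\mathbf J}\int_0^1ds\,(1-s)\max_{z}\Big\{2z^{\mathsf T}(\Gamma^{\mathbf J}-\Gamma^{\dagger\mathbf J})\mathbf 1-z^{\mathsf T}\big[s\Gamma^{\mathbf J}+(1-s)\Gamma^{\dagger\mathbf J}\big]z\Big\}.
\tag{14}
$$

Any fixed bounded choice of $z$, as a function of $s$ and $\mathbf J$, therefore gives a lower bound that is linear in the correlations. One may choose $z$ on one data set and evaluate the bound on an independent one. The result is an unbiased estimate of a valid lower bound, even if the empirical matrices fail to be positive.

To derive Eq. (13), restrict $g=z^{\mathsf T}\phi$ to the span of $1$ and $\psi$. Since $\psi$ is odd under time reversal, the linear term in Eq. (14) has coefficients $(0,2\langle\psi\rangle)$. The quadratic form has diagonal $(1,\langle\psi^2\rangle)$ and off-diagonal entry $(2s-1)\langle\psi\rangle$. The maximum is $4r^2/[1-(2s-1)^2r^2]$, and its integral against $1-s$ is $2r\operatorname{artanh}r$.

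## Supplemental Material

### S1. Gap Identity and Hierarchy

Let $\mathbb P$ and $\mathbb P^\dagger$ be any mutually absolutely continuous probability measures with finite divergence. We use only that $w_{\mathbf J}$ and $\phi$ are bounded, with $w_{\mathbf J}\ge0$, $\sum_{\mathbf J}w_{\mathbf J}=1$ and $\mathbf 1^{\mathsf T}\phi=1$.

Fix $\mathbf J$ and drop this index. Since $z^{\mathsf T}\Gamma z=\langle w(z^{\mathsf T}\phi)^2\rangle$, the matrices $\Gamma$ and $\Gamma^\dagger$ are positive semidefinite and have the same null space. Simultaneous diagonalization gives linearly independent vectors $v_\alpha$ and numbers $r_\alpha>0$ with

$$
\Gamma^\dagger=\sum_\alpha v_\alpha v_\alpha^{\mathsf T},\qquad
\Gamma=\sum_\alpha r_\alpha v_\alpha v_\alpha^{\mathsf T}.
$$

With $c_\alpha=\mathbf 1^{\mathsf T}v_\alpha$, the summand in Eq. (5) is $S=\sum_\alpha c_\alpha^2r_\alpha\ln r_\alpha$. Taylor's formula gives, for $r>0$,

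$$
r\ln r-r+1=\int_0^1ds\,\frac{(1-s)(r-1)^2}{1+s(r-1)} .
\tag{S1}
$$

Let $H_s(z)$ be the expression in braces in Eq. (14). The numbers $\zeta_\alpha=v_\alpha^{\mathsf T}z$ can be chosen independently, so

$$
\max_zH_s=\sum_\alpha\max_{\zeta_\alpha}\big\{2\zeta_\alpha c_\alpha(r_\alpha-1)-\zeta_\alpha^2[1+s(r_\alpha-1)]\big\}
=\sum_\alpha\frac{c_\alpha^2(r_\alpha-1)^2}{1+s(r_\alpha-1)} .
$$

By Eq. (S1),

$$
\int_0^1ds\,(1-s)\max_zH_s=S-\langle w\rangle+\langle w\rangle^\dagger .
$$

The last two terms cancel after summation over $\mathbf J$. This proves Eq. (14).

Next, put $g=z^{\mathsf T}\phi$. Using $\mathbf 1^{\mathsf T}\phi=1$ and completing the square,

$$
H_s(z)=\big\langle w\,[2g(L-1)-g^2L_s]\big\rangle^\dagger
=\Big\langle w\frac{(L-1)^2}{L_s}\Big\rangle^\dagger-\big\langle wL_s(g-g_s)^2\big\rangle^\dagger .
$$

We maximize over $z$, integrate against $1-s$, and sum over $\mathbf J$. By Eq. (S1), the first term becomes $\langle L\ln L-L+1\rangle^\dagger=D_{\rm KL}(\mathbb P\|\mathbb P^\dagger)$. Hence

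$$
D_{\rm KL}(\mathbb P\|\mathbb P^\dagger)-\Delta t\,\dot\sigma^{\rm mat}
=\sum_{\mathbf J}\int_0^1ds\,(1-s)\min_{g\in V}\big\langle w_{\mathbf J}L_s(g-g_s)^2\big\rangle^\dagger .
\tag{S2}
$$

For path measures the divergence is $\dot\sigma\Delta t$, which gives Eq. (6).

Adding an unpaired readout splits each $w_{\mathbf J}$ into nonnegative parts, and each part may use its own $g$. Adding a pair enlarges $V$, because the channels sum to one. Neither operation increases the residual. Since the choice $n_2=0$ reproduces Eq. (3), all inequalities in Eq. (1) follow.

### S2. Termination at Finite Order

#### S2.1 The degree $d$

Let $V_k$ be the space of functions on the distinct profiles given by polynomials of degree at most $k$. Because the channels sum to one, $V_k$ is spanned by products of exactly $k$ channels. In particular, $\dim V_1=\rho$.

If $V_{k+1}=V_k$, then $V_k$ is closed under multiplication by channels. It then contains all polynomials, and hence all functions on the finite set of profiles. The dimension therefore grows strictly until it reaches $N_p$, so $d\le N_p-\rho+1$.

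The $\binom{k+M-1}{k}$ monomials of degree $k$ are linearly independent on the simplex. If there are at least $N_p$ of them, their evaluation matrix has rank $N_p$ for some choice of $N_p$ points. One of its minors is then a nonzero polynomial in the points, so the rank is $N_p$ for almost every choice. With fewer monomials this rank is impossible. This gives the generic value of $d$.

#### S2.2 Derivation of Eq. (7)

With $d$ pairs at each endpoint, $w=1$, and $\phi$ depends only on the endpoint profiles $(x,y)$. We may therefore apply Eq. (S2) to the measures $P_{xy}$ and $P_{yx}$, which are strictly positive by irreducibility.

Now $V=V_d\otimes V_d$ contains every function of $(x,y)$, including $g_s$. The residual vanishes, which proves the first equality in Eq. (7).

Terms with $x=y$ are zero. If $x\ne y$ and an edge joins the two profiles, then $P_{xy}=\bar F_{xy}\Delta t+O(\Delta t^2)$, and likewise for $P_{yx}$. Otherwise, both probabilities are of exact order $\Delta t^{\,\ell}$, where $\ell\ge2$ is the graph distance between the two sets of states. Their ratio is then bounded above and away from zero, so they contribute $O(\Delta t^2)$ to the sum. This proves the second equality.

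#### S2.3 Time-dependent dynamics

Suppose that the rates are smooth in time, the set of edges is fixed, and all $p_i(t)>0$. Measure $\Gamma$ at times $t$ and $t+\Delta t$, and define $\Gamma^\dagger$ by exchanging these two times. The argument of S2.2 applies with $F_{ij}=p_i(t)K_{ji}(t)$.

With $d$ pairs at each endpoint, $\dot\sigma^{\rm mat}$ tends to $\bar\sigma(t)$. This is at most $\dot\sigma(t)$ by the log-sum inequality, with equality for distinct profiles. With fewer pairs, the limit superior is still at most $\dot\sigma(t)$.

### S3. When Dense Observation Recovers the EPR

#### S3.1 Irreversibility lost by confusing two events

Let an outcome $o$, taking finitely many values, be generated from the path by the same rule under both measures. Let $P(o)$ and $P^\dagger(o)$ be its distributions. Suppose that $\ln L$ takes constant values $a_1$ and $a_2$ on disjoint path events $E_1$ and $E_2$. Then

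$$
\dot\sigma\Delta t-D_{\rm KL}(P\|P^\dagger)\ge2\ln\cosh\frac{a_1-a_2}2\ \sum_o\min\{\mathbb P(E_1,o),\mathbb P(E_2,o)\}.
\tag{S3}
$$

To prove this, put $\Lambda(o)=\ln[P(o)/P^\dagger(o)]$ and $f(a)=a-1+e^{-a}\ge0$. Since $\langle e^{\Lambda}/L\rangle=1$, the left side equals $\langle f(\ln L-\Lambda)\rangle$. Keep only the events $E_1$ and $E_2$, and for each $o$ use

$$
\min_\Lambda\,[f(a_1-\Lambda)+f(a_2-\Lambda)]=2\ln\cosh\frac{a_1-a_2}2 .
$$

#### S3.2 Derivation of Eq. (8)

Group the sum in Eq. (2) by the ordered pair of profiles, including equal profiles. The log-sum inequality gives $\dot\sigma\ge\bar\sigma$, with equality exactly when $A_{ij}$ is constant within each group. This proves the second equivalence.

Assume that the affinity condition holds. An edge between states with the same profile then has $A_{ij}=A_{ji}=-A_{ij}=0$. By Eq. (2), $L$ is a function of the profile path $\mathcal O(t)$. Dense readouts determine this path almost surely under both measures, since channel frequencies just after any given time converge to the current profile (Ref. [5], Sec. S4.4). Thus $L$ is a function of the dense record, and $\dot\sigma^{\rm oc}_{\Delta t}=\dot\sigma$.

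Conversely, suppose that two directed edges have the same ordered pair of profiles but different affinities. Let $E_1$ and $E_2$ be the events that the only jump in the window is along the first or the second edge, respectively.

On both events, the jump time has density at least $F_{\min}e^{-\nu\Delta t}$. Here $F_{\min}$ is the smallest positive flux and $\nu$ is the largest escape rate. Given the jump time, the readouts have the same distribution on both events. The sum in Eq. (S3) is therefore at least $F_{\min}\Delta t\,e^{-\nu\Delta t}$ for every schedule, so $\dot\sigma^{\rm oc}_{\Delta t}<\dot\sigma$.

### S4. A Less Dissipative Model with the Same Three-readout Correlations

Define the positive weights

$$
\mu_+=\frac{1+b}{c^2(b+c)},\qquad\mu_-=\frac{c-1}{b^2(b+c)} .
$$

Direct substitution gives

$$
\mu_+c^2+\mu_-b^2=1,\qquad\mu_+c^3-\mu_-b^3=1,\qquad\mu_++\mu_-=W .
\tag{S4}
$$

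For small $\gamma>0$, write

$$
K=K'+\gamma(\pi\mathbf 1^{\mathsf T}-I).
$$

Then $K'$ is a generator with positive jump rates and stationary distribution $\pi$. The second term resets the state to $\pi$ at rate $\gamma$.

Construct a process on $2N+1$ states from three disconnected parts:

1. A copy of $K'$ with weight $\mu_+$ and profiles $\bar{\mathcal O}+c(\mathcal O_i-\bar{\mathcal O})$.
2. A copy of $K'$ with weight $\mu_-$ and profiles $\bar{\mathcal O}-b(\mathcal O_i-\bar{\mathcal O})$.
3. A single state with weight $1-W$ and profile $\bar{\mathcal O}$.

These profiles are probability vectors by assumption. Call the resulting stationary distribution $\tilde\pi$.

The mean profile is $\bar{\mathcal O}$. A correlation of $k$ centered observables equals that of the original profiles under $K'$, multiplied by $\mu_+c^k+\mu_-(-b)^k$. By Eq. (S4), this factor is one for $k=2$ and $k=3$. Hence all correlations of at most three readouts agree with those of $K'$, at all times.

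Now add resets to $\tilde\pi$ at rate $\gamma$. The resulting process is irreducible, and all its jump rates are positive. Conditional on the reset times, the segments between resets are independent and stationary. Each correlation is therefore an average of products of reset-free correlations of no higher order, with weights that depend only on $\gamma$ and the readout times. The same decomposition holds for $K$. The new process and the original one thus have identical correlations of at most three readouts.

Resetting adds equal fluxes in both directions on every edge, which cannot increase $(F_{ij}-F_{ji})\ln(F_{ij}/F_{ji})$. The new EPR is consequently at most $W\dot\sigma(K')$. A universal bound takes the same value on both processes, so $\Sigma_3\le W\dot\sigma(K')$. Letting $\gamma\to0$ proves Eq. (9).

Finally, if $0<\mathcal O_i^J<3\bar{\mathcal O}^J$, the rescaled profiles are strictly positive at $\xi=1$ and $\xi=-1/2$. One may then take $c$ slightly above $1$ and $b$ slightly above $c/(c+1)$.

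### S5. Convergence Rate of the Scalar Hierarchy

Write $G=\dot\sigma-\dot\sigma^{\rm est}$ and $m=\lfloor(n+1)/2\rfloor$, and fix a unit of time. The symbol $c_0$ denotes positive constants that depend only on the model.

We use the method of types [20]. A sample of $m$ readouts has at most $(m+1)^M$ possible empirical distributions $Q$. In state $i$, each has probability between $(m+1)^{-M}e^{-mD_{\rm KL}(Q\|\mathcal O_i)}$ and $e^{-mD_{\rm KL}(Q\|\mathcal O_i)}$.

Distinct, strictly positive profiles give $0<\kappa<\infty$. The Chernoff information equals $\min_Q\max\{D_{\rm KL}(Q\|\mathcal O_i),D_{\rm KL}(Q\|\mathcal O_j)\}$ [20], so $C_{\min}/2\le\kappa\le C_{\min}$.

#### S5.1 The gap is positive at every order

Let $\epsilon=\min_{i,J}\mathcal O_i^J$. Every outcome has conditional probability at least $\epsilon^{n+1}$, so $\Delta t\,\dot\sigma^{\rm est}\le(n+1)\ln(1/\epsilon)$. Thus $G\ge\dot\sigma/2$ when $\Delta t\ge T_n$, where $T_n=2(n+1)\ln(1/\epsilon)/\dot\sigma$.

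For $\Delta t\le T_n$, let $E_1$ be a single jump along an edge with $A_{ij}\ne0$, and let $E_2$ be the absence of jumps. Their probabilities are at least $F_{ij}\Delta t\,e^{-\nu T_n}$ and $e^{-\nu T_n}$. Equation (S3) gives

$$
G\ge c_0\,\epsilon^{n+1}e^{-\nu T_n}\min\{F_{ij},1/T_n\}>0,
$$

uniformly over schedules.

#### S5.2 Upper bound on the gap

Take $m$ readouts at each end of a window of length $\Delta t=e^{-m\kappa}$, ignoring any remaining readout. We decode each group with an erasure option, following the idea of Forney [21]. If its empirical distribution $Q$ satisfies $D_{\rm KL}(Q\|\mathcal O_j)<\kappa$, we output $j$. If no such $j$ exists, we output an erasure.

By Eq. (10), the output $j$ implies $D_{\rm KL}(Q\|\mathcal O_i)\ge2\kappa$ for every $i\ne j$. The output is therefore unique. Put $\eta=(m+1)^Me^{-m\kappa}$. Decoding fails to return the true state with probability at most $\eta$, and returns a wrong state with probability at most $\eta e^{-m\kappa}=\eta\Delta t$.

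Let $P_{ij}$ be the joint probability of the endpoint states, and $\hat P_{ij}$ that of the decoded pair. Then

$$
(1-\eta)^2P_{ij}\le\hat P_{ij}\le P_{ij}+2\eta\Delta t .
$$

Since $\Delta t\le\eta$, every edge has $\hat P_{ij}=F_{ij}\Delta t\,[1+O(\eta)]$.

Time reversal transposes $\hat P$. The decoded divergence is thus a sum of nonnegative terms $(\hat P_{ij}-\hat P_{ji})\ln(\hat P_{ij}/\hat P_{ji})$ over unordered pairs of outputs. Keeping only the edges and applying the data-processing inequality gives $G=O(\eta)$. This is the upper bound in Eq. (11).

#### S5.3 Lower bound for long windows

Assume now the additional conditions stated after Eq. (11). Let $D_2(h)$ be the forward–reverse divergence of the microscopic states at two times separated by $h$. We claim that

$$
\dot\sigma h-D_2(h)\ge c_0\min\{h,h^2\}.
\tag{S5}
$$

Since $D_2(h)\to0$ as $h\to\infty$, this holds for $h$ above some $h_0$. For $h\le h_0$, take a triangle $i,j,l$ with nonzero cycle affinity. Let $E_1$ be the single jump $i\to l$, and let $E_2$ consist of exactly the two jumps $i\to j\to l$. These events have the same endpoints and different values of $\ln L$. Their probabilities are at least $c_0h$ and $c_0h^2$, so Eq. (S3) proves the claim.

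Data processing and the Markov property give $\Delta t\,\dot\sigma^{\rm est}\le\sum_kD_2(t_k-t_{k-1})$. At least one interval has length $\Delta t/n$ or more. Equation (S5) then yields

$$
G\ge c_0\min\{1/n,\ \Delta t/n^2\}.
$$

In particular, $G\ge c_0e^{-m\kappa}/n^2$ whenever $\Delta t\ge e^{-m\kappa}$.

#### S5.4 Lower bound for short windows

Let $\Delta t<e^{-m\kappa}$. Choose an interval $I$ between consecutive readouts with length at least $\Delta t/n$. One side of $I$ contains $m'\le m$ readouts. Let $(i,j,Q^*)$ attain the minimum in Eq. (10), with $A_{ij}\ne0$.

Let $E_2$ be the event that the system stays in $i$. Let $E_1$ be the event that it jumps exactly once, inside $I$, occupying $j$ on the side with $m'$ readouts and $i$ on the other side. Then $\ln L=\pm A_{ij}$ on $E_1$ and $\ln L=0$ on $E_2$. Moreover, $\mathbb P(E_1)\ge c_0\Delta t/n$ and $\mathbb P(E_2)\ge c_0$.

The readouts on the other side have the same distribution on both events. Summing over them in Eq. (S3) gives

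$$
\Delta t\,G\ge c_0\sum_o\min\Big\{\frac{\Delta t}n\,\mathcal O_j^{\otimes m'}(o),\ \mathcal O_i^{\otimes m'}(o)\Big\}.
$$

Raising $m'$ to $m$ cannot increase this sum, because a sum of minima is at most the minimum of the sums. Now keep only outcomes with a single empirical distribution $Q_m$, chosen so that $Q_m\to Q^*$. Strict positivity of the profiles gives

$$
D_{\rm KL}(Q_m\|\mathcal O_j)\le\kappa+o(1),\qquad
D_{\rm KL}(Q_m\|\mathcal O_i)\le2\kappa+o(1).
$$

Therefore

$$
G\ge e^{-o(m)}\min\{e^{-m\kappa},\ e^{-2m\kappa}/\Delta t\}=e^{-m\kappa-o(m)} .
$$

The bounds of S5.3 and S5.4 are uniform over schedules. Together with S5.2, they prove Eq. (11).
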